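\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aa}{\mathbb A}
\newcommand{\UU}{\mathbb U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Zo}{\mathring Z}
\newcommand{\Xo}{\mathring X}

\title{Computing fusion products of MV cycles using\\ Hermite and Smith normal forms}
\author{Claude}
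\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai, Dranowski and Kamnitzer proved that the structure constants of the
Mirkovi\'c--Vilonen basis in type $A$ are intersection multiplicities in a fusion of
generalized orbital varieties. We give a short proof of their theorem. It starts, as
theirs does, from the product formula of Baumann, Kamnitzer and Knutson, and then needs
only division of polynomials and the minors of one explicit matrix. As a by-product, we
show that the locus of lattices attached to a tableau is irreducible, as those authors
expected.
\end{abstract}

\section{Introduction}

\subsection{Mirkovi\'c--Vilonen cycles and their fusion}
Under the geometric Satake equivalence \cite{MV}, certain subvarieties of the affine
Grassmannian, the Mirkovi\'c--Vilonen (MV) cycles, give bases of irreducible
representations. Baumann, Kamnitzer and Knutson \cite{BKK} assembled these into a basis
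of $\CC[N]$, where for us $N\subset \GL_m$ is the group of upper unitriangular matrices.
Proving a conjecture of Anderson \cite{And}, they showed that two basis vectors are
multiplied by degenerating the product of their cycles in the Beilinson--Drinfeld (BD)
Grassmannian. The limit is called the fusion of the two cycles.

In type $A$, Mirkovi\'c and Vybornov \cite{MVy} identified slices in the affine
Grassmannian with slices of matrices. Dranowski \cite{Dra} showed that MV cycles then
correspond to generalized orbital varieties, which are described by tableaux and rank
conditions. Bai, Dranowski and Kamnitzer \cite{BDK} carried the fusion over to these
varieties and obtained the following result (Theorem~\ref{th:main} is the precise
statement).

\begin{theorem}\label{th:intro}
The coefficients in a product of two MV basis vectors of $\CC[N]$ are the multiplicities
with which generalized orbital varieties occur in the corresponding fusion of
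generalized orbital varieties.
\end{theorem}

\subsection{Fusion using normal forms}
The purpose of this paper is to prove Theorem~\ref{th:intro} more simply. We keep the
outline of \cite{BDK}, which is to start from the formula of \cite{BKK} and transfer its
multiplicities to matrices. The transfer has two parts, and we replace each of them.

The first part compares two families over the affine line. In \cite{BDK} this passes
through the thick affine Grassmannian, Kazhdan--Lusztig slices, the
Mirkovi\'c--Vybornov theorem, and a flat family of adjoint orbit closures obtained from
Eisenbud--Saltman \cite{ES}. We use none of these. On the triangular matrices that
matter, the Mirkovi\'c--Vybornov map is the Hermite normal form. It is a closed
immersion into an open chart of a scheme of lattices, because the matrix of
multiplication by $t$ is a left inverse on the whole chart
(Proposition~\ref{pr:chart}). It therefore commutes with taking closures and zero fibres.

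The second part matches tableaux with MV cycles. In \cite{BDK} this rests on Kamnitzer's
description of MV cycles \cite{Kam}, a density statement from his work on hives
\cite{Hives}, and the count of components provided by geometric Satake. We get it from
the Smith normal form of a diagonal matrix with one row added (Lemma~\ref{le:row}).

Apart from the standard construction of the spaces involved and textbook algebraic
geometry, the only result that we quote is the product formula
(Theorem~\ref{th:BKK}).

\subsection{Tableaux and irreducibility}
Labelling components by the Jordan types of nested submatrices goes back to
Spaltenstein \cite{Spa}. For Mirkovi\'c--Vybornov slices the labelling was stated by
Zinn-Justin \cite{ZJ} and proved by Dranowski \cite{Dra}, by adding one box at a time.
She showed that the locus attached to a tableau has a unique component of top dimension.
Its irreducibility is part of a conjecture in \cite{Dra}, and is stated as an expectation
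in \cite[\S6.1]{BDK}. Our induction is of the same kind, but it adds a whole letter at a
time and works with lattices. Each step is then pulled back from a homogeneous fibration,
and irreducibility follows (Proposition~\ref{pr:strata}).

Several other ingredients are borrowed. The formulas relating matrices and lattices are
those of \cite{MVy}, in the form used in \cite{CK,BDK}. The interlacing in
Lemma~\ref{le:row} is classical; see Thompson \cite{Tho}, S\'a \cite{Sa}, and the Pieri
rule for Hall polynomials \cite[Chapter~II]{Mac}. Translating a stable cycle by a very
dominant coweight is an idea of Anderson \cite{And}, and Corollary~\ref{co:stable} is
known from \cite{And,Kam,Dra,BDK}. We prove what we use of these facts.

\section{The Cast}

\subsection{Rings, groups and coweights}
Let $\cO=\CC[[t]]$ and $\cK=\CC((t))$, and write $\Aa$ for the affine line and
$\Aa^\times=\Aa\setminus\{0\}$. In $G=\GL_m$ we have the diagonal torus $T$ and the
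upper and lower unitriangular subgroups $N$ and $N_-$. For $\nu\in\ZZ^m$, let $t^\nu$ be
the diagonal matrix with entries $t^{\nu_i}$, and put
\[
 |\nu|=\sum_i\nu_i,\qquad \sigma_j(\nu)=\sum_{i>j}\nu_i,\qquad
 \rho(\nu)=\sum_i(m+1-i)\nu_i=\sum_{j=1}^m\bigl(|\nu|-\sigma_j(\nu)\bigr).
\]
Partitions may have zero parts. We write $\gamma\le\lambda$ if $|\gamma|=|\lambda|$ and
$\sigma_j(\gamma)\ge\sigma_j(\lambda)$ for all $j$. Thus $\gamma<\lambda$ implies
$\rho(\gamma)<\rho(\lambda)$.

\subsection{Lattices and normal forms}
A \textbf{lattice} is a submodule $L=g\cO^m\subset\cK^m$ with $g\in G(\cK)$. We use two
normal forms.

\emph{Smith form.} If $L\subset\cO^m$, then $L\in G(\cO)t^\lambda\cO^m$ for a unique
partition $\lambda$, the \textbf{type} of $L$. It is the Jordan type of $t$ on
$\cO^m/L$, and
\begin{equation}\label{eq:smith}
 \sigma_j(\lambda)=\text{the least valuation of a minor of $g$ of size $m-j$}
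 \qquad(0\le j<m).
\end{equation}

\emph{Hermite form.} Every submodule of finite codimension in $\CC[t]^m$ is
$g\,\CC[t]^m$ for a lower triangular matrix $g$ with monic diagonal entries and with
$\deg g_{ji}<\deg g_{jj}$ for $i<j$.

For $I\subset[1,m]$, let $\pr_I:\cK^m\to\cK^I$ be the coordinate projection. Let
$\delta_I(L)$ be the valuation of the determinant of a basis of $\pr_IL$, with
$\delta_\emptyset=0$. This is the least valuation of a maximal minor of the rows $I$ of
$g$. When $L\subset \cO^m$, it is also $\dim\cO^I/\pr_IL$. The function $\delta_I$ is
upper semicontinuous, so on an irreducible variety $Z$ of lattices it has a generic value
$\delta_I(Z)$.

\subsection{Tableaux}
Let $YT(\lambda)_\mu$ be the set of semistandard tableaux of shape $\lambda$ and weight
$\mu$, with entries in $[1,m]$. For such a tableau $\tau$, the entries $\le i$ fill a
partition $\lambda(i)$ with $i$ parts. This identifies $YT(\lambda)_\mu$ with the set of
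sequences of partitions $\lambda(1),\dots,\lambda(m)=\lambda$ such that
$|\lambda(i)|=\mu_1+\dots+\mu_i$ and $\lambda(i-1)$ \textbf{interlaces} $\lambda(i)$,
meaning that $\lambda(i)_j\ge\lambda(i-1)_j\ge\lambda(i)_{j+1}$ for all $j<i$.

The \textbf{Lusztig datum} of $\tau$ consists of the numbers
\[
 n_{ab}(\tau)=\lambda(b)_a-\lambda(b-1)_a\qquad(1\le a<b\le m),
\]
which count the entries $b$ in row $a$. A tableau is determined by its shape and its
Lusztig datum. Since $\lambda-\mu=\sum n_{ab}(\tau)(e_a-e_b)$, we have $\mu\le\lambda$ and
\begin{equation}\label{eq:rho}
 \rho(\lambda-\mu)=\sum_{a<b}(b-a)\,n_{ab}(\tau).
\end{equation}

\section{Affine Grassmannians}

\subsection{Stable MV cycles}
The \textbf{affine Grassmannian} $\Gr$ is the space of lattices. It contains the variety
$\Gr^\lambda$ of lattices of type $\lambda$. It is the disjoint union of the orbits
$S_+^\nu=N(\cK)t^\nu\cO^m$, and also of the orbits $S_-^\nu=N_-(\cK)t^\nu\cO^m$. Using
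triangular bases, we see that
\begin{equation}\label{eq:semi}
\begin{aligned}
 L\in S_-^\nu&\iff \delta_{[1,i]}(L)=\nu_1+\dots+\nu_i\ \text{ for all }i,\\
 L\in S_+^\nu&\iff \delta_{[i,m]}(L)=\nu_i+\dots+\nu_m\ \text{ for all }i.
\end{aligned}
\end{equation}

\begin{definition}
A \textbf{stable MV cycle} of weight $\kappa$ is an irreducible component $Z$ of the
projective variety $\overline{S_+^0\cap S_-^\kappa}$. Its \textbf{Lusztig datum} is given by
\begin{equation}\label{eq:lusztig}
 n_{ab}(Z)=\delta_{[a,b]}(Z)-\delta_{[a+1,b]}(Z)-\delta_{[a,b-1]}(Z)+\delta_{[a+1,b-1]}(Z)
 \qquad(a<b).
\end{equation}
\end{definition}

This is the Lusztig datum of \cite{Kam} for the standard reduced word, written in terms
of lattices; compare \cite[\S3.2]{Dra}. The right side of \eqref{eq:lusztig} does not
change when $Z$ is translated by $t^\nu$.

\subsection{The fusion construction}\label{ss:fusion}
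We recall the lattice description of the \textbf{BD Grassmannian} $\Gr_{0,\Aa}\to\Aa$;
see \cite[\S\S1.1, 3.1]{Zhu}. A point over a $\CC$-algebra $R$ is a pair $(L,s)$, where
$s\in R$ and, with $f=t(t-s)$, $L\subset R[t,f^{-1}]^m$ is a finitely generated projective
$R[t]$-submodule satisfying $L[f^{-1}]=R[t,f^{-1}]^m$.

For $\ell\ge0$, consider the pairs such that $f^\ell R[t]^m\subset L\subset R[t]^m$ and
$R[t]^m/L$ is locally free of rank $\ell$ over $R$. They form a closed subscheme
$Q_\ell\subset\Gr_{0,\Aa}$. It is projective over $\Aa$, being the scheme of $t$-stable
subspaces in a Grassmann bundle.

For a complex point $(L,s)$ and $a\in\{0,s\}$, let $L(a)\in\Gr$ be the completion of $L$
at $a$, written in the local coordinate $t-a$. The map $L\mapsto L(0)$ identifies the zero
fibre of $\Gr_{0,\Aa}$ with $\Gr$. The map $(L,s)\mapsto(L(0),L(s),s)$ identifies its
complement with $\Gr\times\Gr\times\Aa^\times$. We make both identifications from now on.

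\begin{definition}
For irreducible closed subvarieties $Z',Z''\subset\Gr$, let $Z'\ast_\Aa Z''$ be the
closure of $Z'\times Z''\times\Aa^\times$ in $\Gr_{0,\Aa}$, with its reduced structure.
Its scheme-theoretic zero fibre $Z'\ast_0Z''$ is the \textbf{fusion} of $Z'$ and $Z''$.
\end{definition}

If $Z$ is an irreducible component of a scheme $W$, let $i(Z,W)$ be the length of the
local ring of $W$ at the generic point of $Z$. Otherwise put $i(Z,W)=0$. For the zero
fibres that we consider, this is the usual intersection multiplicity with the divisor
$s=0$.

The \textbf{MV basis} $\{b_Z\}$ of $\CC[N]$ is indexed by the stable MV cycles
\cite[\S6]{BKK}. We need only the following property of it.

\begin{theorem}[{\cite[Theorem 7.11]{BKK}}]\label{th:BKK}
If $Z',Z''$ are stable MV cycles of weights $\kappa',\kappa''$, then
\[
 b_{Z'}\,b_{Z''}=\sum_Z i(Z,Z'\ast_0Z'')\,b_Z,
\]
where $Z$ runs over the stable MV cycles of weight $\kappa'+\kappa''$.
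\end{theorem}

\section{Matrices}\label{s:mat}
Fix $\mu',\mu''\in\ZZ_{\ge0}^m$ such that $\mu=\mu'+\mu''$ is a partition, and put
$\ell=|\mu|$. We divide $\ell\times\ell$ matrices into blocks of sizes $\mu_i\times\mu_j$.

\subsection{The triangular slice}
\begin{definition}
Let $\UU\subset\Mat_\ell\times\Aa$ be the closed subvariety of pairs $(A,s)$ such that:
\begin{itemize}
\item the blocks of $A$ below the diagonal vanish;
\item the $i$th diagonal block is the companion matrix of $t^{\mu_i'}(t-s)^{\mu_i''}$, with
ones on the superdiagonal and the negated lower coefficients in the last row;
\item for $i<j$, the block $(i,j)$ vanishes outside its last row
$(A_{ij}^1,\dots,A_{ij}^{\mu_j})$.
\end{itemize}
\end{definition}

This is the upper-triangular Mirkovi\'c--Vybornov slice of \cite{BDK}. Write $\UU_s$ for
its fibre over $s$. To $(A,s)\in\UU$ we attach the lower triangular $m\times m$ matrix
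$g=g(A,s)$ with entries
\[
 g_{ii}=t^{\mu_i'}(t-s)^{\mu_i''},\qquad
 g_{ji}=-\sum_{k=1}^{\mu_j}A_{ij}^k\,t^{k-1}\quad(i<j).
\]
If $\mu_i=0$, the block $(i,j)$ has no rows, but then $\mu_j=0$ and the sum is empty.
Hence the matrices $g(A,s)$ are exactly the Hermite forms with the displayed diagonal.

\subsection{Generalized orbital varieties and their fusion}
Let $A_i$ be the upper-left submatrix of $A$ of size $\mu_1+\dots+\mu_i$. The
\textbf{Jordan type at $a$} of a matrix is the partition formed by the sizes of its
Jordan blocks with eigenvalue $a$.

\begin{definition}
For $\tau\in YT(\lambda)_\mu$, $\tau'\in YT(\lambda')_{\mu'}$ and
$\tau''\in YT(\lambda'')_{\mu''}$, put
\begin{align*}
 \Xo(\tau)&=\{A\in\UU_0: \text{each $A_i$ has Jordan type $\lambda(i)$ at $0$}\},\\
 \Xo(\tau',\tau'')&=\{(A,s)\in\UU: s\ne0,\text{ each $A_i$ has Jordan type $\lambda'(i)$ at $0$
 and $\lambda''(i)$ at $s$}\}.
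\end{align*}
Let $X(\tau)$ and $X(\tau',\tau'')_{0,\Aa}$ be their closures, with reduced structure. We
call $X(\tau)$ a \textbf{generalized orbital variety}. The scheme-theoretic zero fibre
$X(\tau',\tau'')_{0,0}$ of $X(\tau',\tau'')_{0,\Aa}$ is the \textbf{fusion} attached to
$\tau'$ and $\tau''$.
\end{definition}

In \cite{BDK}, the closures are taken after passing to the component of top dimension.
Both loci turn out to be irreducible (Proposition~\ref{pr:transfer}), so the definitions
agree.

\section{Rising Action}

\subsection{Lattices from matrices}
Keep the notation of Section~\ref{s:mat}. Let $\beta$ be the list of vectors $t^ke_i$ with
$0\le k<\mu_i$, ordered first by $i$ and then by $k$. Let $V\subset Q_\ell$ be the open
subscheme on which $\beta$ gives a basis of $R[t]^m/L$.

\begin{proposition}\label{pr:chart}
The formula $\Phi(A,s)=(g(A,s)\,\CC[t]^m,s)$ defines a closed immersion $\Phi:\UU\to V$
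over $\Aa$, with the following properties.
\begin{enumerate}
\item[(a)] $\Phi(\UU_0)$ is the set of lattices in $S_-^\mu$ contained in $\cO^m$. For
$s\neq0$, $\Phi(\UU_s)$ is the set of pairs in $S_-^{\mu'}\times S_-^{\mu''}$ with both
members contained in $\cO^m$.
\item[(b)] If $(L,s)=\Phi(A,s)$ and $a\in\{0,s\}$, then the type of $\pr_{[1,i]}L(a)$ is
the Jordan type of $A_i$ at $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R=\CC[\UU]$, and regard $g$ as a matrix over $R[t]$. Dividing by the monic
polynomials $g_{11},g_{22},\dots$ in turn reduces any vector, modulo the columns of $g$,
to an $R$-linear combination of $\beta$. This remainder is unique: if $x_i$ is the first
nonzero coordinate of $x\in R[t]^m$, then $(gx)_i=g_{ii}x_i$ has degree at least $\mu_i$.
So $R[t]^m/gR[t]^m$ is free over $R$ with basis $\beta$. It is killed by $\det g$, which
divides $f^\ell$. Thus $\Phi$ is a morphism to $V$.

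In this quotient, $t$ sends $t^ke_i$ to the next basis vector when $k<\mu_i-1$, and the
$i$th column of $g$ expresses $t^{\mu_i}e_i$ in terms of $\beta$. The matrix of $t$ is
therefore the transpose of $A$. Now the transposed matrix of $t$ in the basis $\beta$,
together with $s$, defines a morphism $\Psi:V\to\Mat_\ell\times\Aa$ on all of $V$. The
composite $\Psi\Phi$ is the inclusion of $\UU$, which is a closed immersion. As $\Psi$ is
separated, $\Phi$ is a closed immersion.

For (a), let $s\neq0$. A pair of lattices contained in $\cO^m$ corresponds to a submodule
$L\subset\CC[t]^m$ whose quotient is supported on $\{0,s\}$. Its Hermite form has diagonal
entries $t^{\alpha_i'}(t-s)^{\alpha_i''}$ for some $\alpha',\alpha''$. Since $t-s$ is a
unit at $0$ and $t$ is a unit at $s$, we get
$(L(0),L(s))\in S_-^{\alpha'}\times S_-^{\alpha''}$. So the pair lies in
$S_-^{\mu'}\times S_-^{\mu''}$ exactly when this Hermite form is some $g(A,s)$. For $s=0$,
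argue in the same way with diagonal entries $t^{\alpha_i}$.

For (b), triangularity shows that $\pr_{[1,i]}L$ is spanned by the columns of the
upper-left $i\times i$ corner of $g$. This corner is $g(A_i,s)$, so $t$ acts on
$\CC[t]^i/\pr_{[1,i]}L$ by the transpose of $A_i$. Completing this module at $a$ gives its
generalized $a$-eigenspace.
\end{proof}

\subsection{Adding one row}
\begin{lemma}\label{le:row}
Let $r=m-1\ge1$, let $\lambda$ and $\nu$ be partitions with $m$ and $r$ parts, and put
\[
 F=\{L\in\Gr^\lambda:\pr_{[1,r]}L=t^\nu\cO^r\}.
\]
If $F$ is nonempty, then $\nu$ interlaces $\lambda$. If $\nu$ interlaces $\lambda$, then
$F$ is irreducible of dimension $\sum_{i\le r}(m-i)(\lambda_i-\nu_i)$ and meets
$N(\cO)t^\lambda\cO^m$.
\end{lemma}

\begin{proof}
Under either hypothesis $d=|\lambda|-|\nu|\ge0$. Put $c_j=\sigma_j(\lambda)-\sigma_j(\nu)$
for $0\le j\le r$. Then $c_0=d$, $c_r=\lambda_m$ and $c_{j-1}-c_j=\lambda_j-\nu_j$. Hence
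$\nu$ interlaces $\lambda$ if and only if
\begin{equation}\label{eq:inter}
 d\ge c_1\ge\dots\ge c_r\quad\text{and}\quad \nu_1-c_1\ge\dots\ge\nu_r-c_r\ge0.
\end{equation}

The lattices of colength $|\lambda|$ in $\cO^m$ that project onto $t^\nu\cO^r$ are the
lattices $L_a$ spanned by
\[
 v_0=t^de_m,\qquad v_j=t^{\nu_j}e_j+a_je_m\quad(1\le j\le r),
\]
and $a\mapsto L_a$ is an injective morphism on $(\cO/t^d)^r$. Let $1\le j\le r$, and write
$\nu_I=\sum_{i\in I}\nu_i$. Up to sign, the nonzero minors of size $m-j$ of the matrix of
these vectors are
\[
 t^{\nu_I}\ \ (|I|=r-j+1),\qquad t^{\nu_I}t^d\ \ (|I|=r-j),\qquad
 t^{\nu_I}a_i\ \ (|I|=r-j,\ i\notin I).
\]
Their least valuations over $I$ exceed $\sigma_j(\nu)$ by $\nu_j$, by $d$, and by
$\val a_i+\max(\nu_j-\nu_i,0)$, respectively. Put $w_i=\min(\val a_i,d,\nu_i)$. By
\eqref{eq:smith}, $L_a$ has type $\lambda$ if and only if
\begin{equation}\label{eq:min}
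 c_j=\min_{1\le i\le r}\bigl(w_i+\max(\nu_j-\nu_i,0)\bigr)\qquad(1\le j\le r).
\end{equation}

Suppose that \eqref{eq:min} holds. Then $c_j$ is a minimum of weakly decreasing functions
of $j$, and $\nu_j-c_j=\max_i(\min(\nu_i,\nu_j)-w_i)$ is a maximum of such functions.
Taking $i=j$ also gives $c_j\le w_j$. This proves \eqref{eq:inter}, and shows that $a$
lies in the vector space
\[
 W=\bigoplus_{j=1}^r t^{c_j}\cO/t^d\cO,\qquad
 \dim W=\sum_{j=1}^r(d-c_j)=\sum_{i=1}^r(m-i)(\lambda_i-\nu_i).
\]

Conversely, suppose that \eqref{eq:inter} holds. Then $c_j\le c_i+\max(\nu_j-\nu_i,0)$ for
all $i,j$, and $w_i\ge c_i$ on $W$. So on $W$ the right side of \eqref{eq:min} is at least
$c_j$, and equality is an open condition. Thus $F$ is the bijective image of an open
subset of $W$.

It remains to find a point of $F$ in $N(\cO)t^\lambda\cO^m$. Take $a_j=t^{c_j}$. Then
$L_a$ is also spanned by
\[
 t^{c_{j-1}-c_j}v_j-v_{j-1}=t^{\lambda_j}e_j-t^{\nu_{j-1}}e_{j-1}\quad(1\le j\le r),
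 \qquad v_r=t^{\lambda_m}e_m+t^{\nu_r}e_r,
\]
where the term in $e_0$ is omitted. Since $\nu_{j-1}\ge\lambda_j$ for $2\le j\le m$, these
vectors are the columns of $ut^\lambda$ for a bidiagonal matrix $u\in N(\cO)$.
\end{proof}

\section{Climax}

\subsection{From tableaux to MV cycles}
In this subsection, the weight $\mu$ need not be a partition. For
$\tau\in YT(\lambda)_\mu$, put
\[
 \Zo(\tau)=\{L\subset\cO^m:\pr_{[1,i]}L\text{ has type }\lambda(i)\text{ for all }i\},
 \qquad Z(\tau)=\overline{\Zo(\tau)}.
\]
Both sets are stable under $T(\cO)$.

\begin{proposition}\label{pr:strata}
The variety $\Gr^\lambda\cap S_-^\mu$ is the disjoint union of the locally closed sets
$\Zo(\tau)$ with $\tau\in YT(\lambda)_\mu$. Each $\Zo(\tau)$ is irreducible of dimension
$\rho(\lambda-\mu)$, and
\begin{equation}\label{eq:generic}
 \delta_{[a,b]}(Z(\tau))=\lambda(b)_a+\dots+\lambda(b)_b\qquad(1\le a\le b\le m).
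\end{equation}
\end{proposition}

\begin{proof}
For $L\subset\cO^m$, the type of $\pr_{[1,i-1]}L$ interlaces that of $\pr_{[1,i]}L$. To
see this, use $\GL_{i-1}(\cO)$ to make the first lattice diagonal, and apply
Lemma~\ref{le:row}. So the types of the projections form a tableau. By \eqref{eq:semi},
its weight is $\mu$ exactly when $L\in S_-^\mu$. This gives the decomposition.

We prove the rest by induction on $m$, together with the claim that $\Zo(\tau)$ meets
$N(\cO)t^\lambda\cO^m$. For $m=1$, the locus is a point. For $m>1$, let $\bar\tau$ be
$\tau$ with its entries $m$ removed, and let $\nu$ be its shape. Let
$E\subset\Gr^\lambda$ be the locally closed subvariety on which $\pr_{[1,m-1]}L$ has type
$\nu$. The projection has constant colength on $E$, so it defines a morphism
$p:E\to\Gr^\nu$ to an orbit in the affine Grassmannian of $\GL_{m-1}$.

The map $p$ is equivariant for $\GL_{m-1}(\cO)$, which acts transitively on $\Gr^\nu$.
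Hence every fibre is a translate of the variety $F$ of Lemma~\ref{le:row}, and generic
flatness shows that $p$ is flat everywhere. Its restriction
\[
 \Zo(\tau)=p^{-1}(\Zo(\bar\tau))\longrightarrow\Zo(\bar\tau)
\]
is therefore an open surjection with irreducible base and irreducible fibres. So
$\Zo(\tau)$ is irreducible. Its dimension is
$\dim\Zo(\bar\tau)+\sum_{a<m}(m-a)n_{am}(\tau)$, which is $\rho(\lambda-\mu)$ by
\eqref{eq:rho}.

By induction, $ut^\nu\cO^{m-1}\in\Zo(\bar\tau)$ for some upper unitriangular
$u\in\GL_{m-1}(\cO)$. Applying $u$ to a point of $F\cap N(\cO)t^\lambda\cO^m$ gives a
point of $\Zo(\tau)\cap N(\cO)t^\lambda\cO^m$, as claimed. Now \eqref{eq:smith} gives
$\delta_{[a,m]}\ge\lambda_a+\dots+\lambda_m$ on $\Gr^\lambda$, and equality holds at this
point. Semicontinuity then gives \eqref{eq:generic} for $b=m$. For $b<m$, the function
$\delta_{[a,b]}$ factors through $p$, and induction applies.
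\end{proof}

\begin{corollary}\label{co:stable}
\begin{enumerate}
\item[(a)] For $\tau\in YT(\lambda)_\mu$, the variety $t^{-\lambda}Z(\tau)$ is a stable MV
cycle of weight $\mu-\lambda$, with the same Lusztig datum as $\tau$.
\item[(b)] Every stable MV cycle arises in this way from a tableau whose weight is a
partition.
\item[(c)] A stable MV cycle is determined by its Lusztig datum.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:semi} and \eqref{eq:generic}, a general point of $Z(\tau)$ lies in
$S_+^\lambda\cap S_-^\mu$. Therefore
\begin{equation}\label{eq:incl}
 t^{-\lambda}Z(\tau)\subset\overline{S_+^0\cap S_-^{\mu-\lambda}}.
\end{equation}

Let $Z$ be a stable MV cycle of weight $\kappa$. Choose $k\ge0$ such that all lattices in
$Z$ lie in $t^{-k}\cO^m$. Let $\lambda$ be any partition such that
$\lambda_i-\lambda_{i+1}\ge k$ for $i<m$ and $\mu=\lambda+\kappa$ is a partition. A general
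point of $Z$ is $u\cO^m\in S_-^\kappa$ with $u\in N(\cK)$. The entries of $u$ lie in
$t^{-k}\cO$, so $t^\lambda ut^{-\lambda}\in N(\cO)$, and hence
$t^\lambda u\cO^m\in\Gr^\lambda\cap S_-^\mu$. By Proposition~\ref{pr:strata},
$Z\subset t^{-\lambda}Z(\tau)$ for some $\tau\in YT(\lambda)_\mu$. Since $Z$ is a
component, \eqref{eq:incl} forces equality. This proves (b).

In particular, every stable MV cycle of weight $\kappa$ has dimension $-\rho(\kappa)$. So
for any tableau, the left side of \eqref{eq:incl} is a component of the right side.
Substituting \eqref{eq:generic} into \eqref{eq:lusztig} gives
$\lambda(b)_a-\lambda(b-1)_a$, which completes (a). For (c), note that a single $\lambda$
serves for any two given cycles, and that a tableau of shape $\lambda$ is determined by
its Lusztig datum.
\end{proof}

\subsection{Comparing the two fusions}
Let $\tau'\in YT(\lambda')_{\mu'}$ and $\tau''\in YT(\lambda'')_{\mu''}$, and put
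$\lambda=\lambda'+\lambda''$. Assume again that $\mu=\mu'+\mu''$ is a partition.

\begin{proposition}\label{pr:transfer}
For every tableau $\tau$ of weight $\mu$, the loci $\Xo(\tau)$ and $\Xo(\tau',\tau'')$ are
irreducible, and $\Phi$ restricts to isomorphisms of schemes
\[
 X(\tau)\cong V\cap Z(\tau),\qquad
 X(\tau',\tau'')_{0,0}\cong V\cap\bigl(Z(\tau')\ast_0Z(\tau'')\bigr).
\]
In particular,
$i\bigl(X(\tau),X(\tau',\tau'')_{0,0}\bigr)=i\bigl(Z(\tau),Z(\tau')\ast_0Z(\tau'')\bigr)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:chart}(a) and (b),
\begin{equation}\label{eq:images}
 \Phi(\Xo(\tau))=\Zo(\tau),\qquad
 \Phi(\Xo(\tau',\tau''))=\Zo(\tau')\times\Zo(\tau'')\times\Aa^\times .
\end{equation}
These sets are irreducible by Proposition~\ref{pr:strata}. Their closures in $\Gr_{0,\Aa}$
are $Z(\tau)$ and $Z(\tau')\ast_\Aa Z(\tau'')$, which lie in the closed subscheme $Q_\ell$.
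A closed immersion preserves reduced closures. So $\Phi$ identifies $X(\tau)$ with
$V\cap Z(\tau)$, and $X(\tau',\tau'')_{0,\Aa}$ with $V\cap(Z(\tau')\ast_\Aa Z(\tau''))$.
The second identification is over $\Aa$, so we may pass to zero fibres. Finally, $V$ is
open in $Q_\ell$ and meets $Z(\tau)$, so the two multiplicities are computed in the same
local ring.
\end{proof}

\begin{lemma}\label{le:support}
Every irreducible component of $X(\tau',\tau'')_{0,0}$ is $X(\tau)$ for some
$\tau\in YT(\lambda)_\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:images}, the variety $X(\tau',\tau'')_{0,\Aa}$ has dimension
$\rho(\lambda-\mu)+1$, and $s$ is not identically zero on it. So each component of its
zero fibre has dimension $\rho(\lambda-\mu)$.

On $\Xo(\tau',\tau'')$, formula \eqref{eq:smith} shows that the minors of $g(A,s)$ of size
$m-j$ are divisible by $t^{\sigma_j(\lambda')}(t-s)^{\sigma_j(\lambda'')}$. Divisibility by
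this monic polynomial is a closed condition on $\UU$. Hence on the zero fibre these minors
are divisible by $t^{\sigma_j(\lambda)}$, and the corresponding lattices have types
$\gamma\le\lambda$. By Proposition~\ref{pr:strata} and \eqref{eq:images}, the zero fibre is
therefore covered by the finitely many $X(\tau)$ with $\tau\in YT(\gamma)_\mu$ and
$\gamma\le\lambda$. These are irreducible of dimension $\rho(\gamma-\mu)$, which is less
than $\rho(\lambda-\mu)$ unless $\gamma=\lambda$.
\end{proof}

\subsection{The product in $\CC[N]$}
We can now prove Theorem~\ref{th:intro}, in the precise form given in \cite[\S6.3]{BDK}.

\begin{theorem}\label{th:main}
Let $Z',Z''$ be stable MV cycles. There exist tableaux $\tau'\in YT(\lambda')_{\mu'}$ and
$\tau''\in YT(\lambda'')_{\mu''}$, with the Lusztig data of $Z'$ and $Z''$, such that
$\mu=\mu'+\mu''$ is a partition. For every such pair, with $\lambda=\lambda'+\lambda''$, we
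have $\mu\le\lambda$ and
\[
 b_{Z'}\,b_{Z''}=\sum_{\tau\in YT(\lambda)_\mu}
 i\bigl(X(\tau),X(\tau',\tau'')_{0,0}\bigr)\;b_{t^{-\lambda}Z(\tau)} .
\]
\end{theorem}

\begin{proof}
Existence follows from Corollary~\ref{co:stable}(a) and (b). For any such pair,
$\mu\le\lambda$ because $\mu'\le\lambda'$ and $\mu''\le\lambda''$. By parts (a) and (c) of
the corollary, $t^{\lambda'}Z'=Z(\tau')$ and $t^{\lambda''}Z''=Z(\tau'')$.

Multiplication by $t^{\lambda'}(t-s)^{\lambda''}$ is an automorphism of $\Gr_{0,\Aa}$ over
$\Aa$. On the fibre $\Gr\times\Gr$ over $s\ne0$, it acts by $(t^{\lambda'},t^{\lambda''})$
times an element of $T(\cO)\times T(\cO)$. As $Z'$ and $Z''$ are stable under $T(\cO)$, it
carries $Z'\ast_\Aa Z''$ onto $Z(\tau')\ast_\Aa Z(\tau'')$. On the zero fibre it acts by
$t^\lambda$. So Theorem~\ref{th:BKK} becomes
\[
 b_{Z'}\,b_{Z''}=\sum_Z i\bigl(t^\lambda Z,\;Z(\tau')\ast_0Z(\tau'')\bigr)\,b_Z,
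\]
where $Z$ runs over the stable MV cycles of weight $\mu-\lambda$.

Suppose that the coefficient of $b_Z$ is nonzero. Then $t^\lambda Z$ is a component of
$Z(\tau')\ast_0Z(\tau'')\subset Q_\ell$. Its general point lies in $S_-^\mu$ and is
contained in $\cO^m$, so it lies in $V$ by Proposition~\ref{pr:chart}(a). By
Proposition~\ref{pr:transfer} and Lemma~\ref{le:support}, $t^\lambda Z=Z(\tau)$ for some
$\tau\in YT(\lambda)_\mu$. Conversely, by Corollary~\ref{co:stable}(a), the tableaux in
$YT(\lambda)_\mu$ give distinct terms $Z=t^{-\lambda}Z(\tau)$ of the sum.
Proposition~\ref{pr:transfer} identifies their coefficients.
\end{proof}

\begin{remark}
In the proof of the formula, the assumption that $\mu$ is a partition was used only to
know that $\mu_i=0$ implies $\mu_j=0$ for $j>i$. With $\UU$ defined as above, the formula
therefore also holds whenever all $\mu_i$ are positive, in any order.
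\end{remark}

\section{An Example}
We redo by hand the type $A_2$ example of \cite[\S7.1]{BDK}, working with $g$ in place of
$A$. Write tableaux row by row, and take $\tau'=22$ and $\tau''=11/33$. Then
$\lambda=(4,2,0)$, $\mu=(2,2,2)$, and
\[
 g=\begin{bmatrix}(t-s)^2&0&0\\ p&t^2&0\\ x&q&(t-s)^2\end{bmatrix},
 \qquad p=p_0+p_1t,\quad q=q_0+q_1t,\quad x=x_0+x_1t .
\]
For $s\neq0$, the only condition on the types that is not automatic is that $(t-s)^2$
divide the minor $pq-t^2x$. This gives two equations on $\UU\cong\Aa^7$. Over $s\ne0$ they
determine $x$ from $p$ and $q$, and define a smooth scheme. At $s=0$ they become
\[
 p_0q_0=p_0q_1+p_1q_0=0,
\]
which has dimension $4$. So the two equations define a complete intersection of dimension
$5$ with no component in the zero fibre. It is generically reduced, hence reduced, and so
it equals $X(\tau',\tau'')_{0,\Aa}$.

The zero fibre has three components. The generic type of the upper-left $2\times2$ corner
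of $g$ gives the tableau of each.
\[
\begin{array}{lccc}
 \text{Component}&\lambda(2)&\tau&\text{Multiplicity}\\ \hline
 p=0&(2,2)&1133/22&1\\
 q=0&(4,0)&1122/33&1\\
 p_0=q_0=0&(3,1)&1123/23&2
\end{array}
\]
For the last multiplicity, invert $p_1$ and $q_1$ and eliminate $q_0$, which leaves
$p_0^2=0$. Indexing the MV basis by Lusztig data $(n_{12},n_{13},n_{23})$, we obtain
\[
 b_{(2,0,0)}\,b_{(0,0,2)}=b_{(0,2,0)}+b_{(2,0,2)}+2\,b_{(1,1,1)} .
\]

\end{document}
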